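\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\heading}[1]{\refstepcounter{section}\vspace{1cm}
\centerline{\large\bf \thesection. #1}\nopagebreak\vspace{0.6cm}}
\newcommand{\bcite}[1]{\textbf{\cite{#1}}}
\newcommand{\done}{\hfill $\blacksquare$\par\vspace{0.3cm}}
\newcommand{\Kn}{\mathcal{K}^n}
\newcommand{\V}{\bar{V}}
\newcommand{\M}{\mathrm{M}}

\begin{document}

\begin{center}
{\LARGE Sharp Isoperimetric Inequalities\\[0.2cm] for Minkowski Valuations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize{\bf Abstract.} The analogue of the projection inequalities conjectured by Petty and Lutwak is proved for all weakly monotone, rigid motion compatible Minkowski valuations $\Phi_i$ of degree $2\leq i\leq n/2$, and for the mean section operators of every degree $2\leq i\leq n-1$: balls are the only minimizers of $V_{i+1}(\Phi_iK)/V_{i+1}(K)^i$. No parity or smoothness is assumed. The proof combines new quadratic estimates for the deficits in the Aleksandrov--Fenchel inequalities with optimal bounds for the multipliers of Minkowski valuations. A global fixed point theorem is also obtained.
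\end{quote}

\heading{Introduction}

By Cauchy's formula, the mean width of the projection body $\Pi K$ of a convex body $K$ is proportional to the surface area of $K$. The isoperimetric inequality is therefore a lower bound for the size of $\Pi K$. In 1971 Petty \bcite{Petty} conjectured the much stronger statement that ellipsoids minimize the {\it volume} of $\Pi K$ among bodies of given volume. Lutwak \bcite{Lutwak} formulated corresponding conjectures for the projection bodies of lower order and showed that they follow from Petty's. After a solution for bodies of revolution by Mielke-Sulz \bcite{Mielke}, proofs of Petty's conjecture appeared in 2026, in \bcite{CFLXX} for dimension three and in \bcite{OpenAI} for all higher dimensions.

The work of Ludwig \bcite{Ludwig02,Ludwig05} placed projection bodies within the theory of {\it Minkowski valuations}. Those which are compatible with rigid motions form an infinite dimensional cone (see \bcite{Dorrek,Kiderlen,Schneider74,SW}), which also contains the mean section operators of Goodey and Weil \bcite{GW92,GW14}. A guiding question of the subject is which inequalities for projection bodies are really theorems about this cone. Parapatits and Schuster \bcite{PS} derived Brunn--Minkowski inequalities in all degrees from their Steiner formula for Minkowski valuations; see \bcite{BPSW,BOM26,BOS} for later progress. Isoperimetric inequalities for the {\it polars} of large families of even Minkowski valuations were found in \bcite{HS,HKS}.

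Much less is known about the analogue of the conjectures of Petty and Lutwak, a problem raised by Ortega-Moreno and Schuster \bcite{OMS,OM}. In degrees greater than one, the general results concern the associated fixed point equation near the ball \bcite{BOM25,OM,OMS}. To our knowledge, the inequality itself has been open even for the mean section operators.

In this article we solve the problem for all weakly monotone Minkowski valuations whose degree is at most half the dimension, and for all mean section operators. In the remaining degrees we obtain sharp inequalities for a shorter range of intrinsic volumes. The argument does not use Petty's conjecture. Its main point is that the critical bodies of the problem need not be classified: for mean section operators, the {\it value} of the functional at a critical body is controlled by the inequality one degree lower. We then show that the multipliers of the mean section operators dominate those of all weakly monotone Minkowski valuations in the lower half of the degrees.

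\heading{Statement of principal results}

Throughout, $n\geq 3$, $\Kn$ is the space of non-empty compact convex sets in $\mathbb{R}^n$, and $B^n$ is the unit ball, of volume $\kappa_n$. We normalize intrinsic volumes and area measures by
\[\V_j(K)=\frac{V_j(K)}{V_j(B^n)},\qquad \sigma_i(K)=\frac{S_i(K,\cdot)}{n\kappa_n}.\]
The Aleksandrov--Fenchel inequalities imply
\begin{equation}\label{chain}
\V_1(K)\geq \V_2(K)^{1/2}\geq\cdots\geq \V_n(K)^{1/n}.
\end{equation}
Inner products and norms on $S^{n-1}$ refer to the uniform probability measure. We write $\pi_k$ for the projection of functions or measures to the spherical harmonics of degree $k$, and put $\lambda_k=(k-1)(k+n-1)/(n-1)$.

A {\it Minkowski valuation} is a map $\Phi:\Kn\to\Kn$ with $\Phi K+\Phi L=\Phi(K\cup L)+\Phi(K\cap L)$ for all $K,L$ whose union is convex. Let $\mathbf{MVal}_i$ be the set of those which are continuous, translation invariant, $\mathrm{SO}(n)$ equivariant and homogeneous of degree $i$. They have the following representation.

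\begin{satz}\label{rep} {\bf (Schuster and Wannerer \cite{SW}, Dorrek \cite{Dorrek})}
For every $\Phi_i\in\mathbf{MVal}_i$, $1\leq i\leq n-1$, there is an integrable zonal function $f$ on $S^{n-1}$ such that the support function of $\Phi_iK$ is the spherical convolution $S_i(K,\cdot)\ast f$ for all $K\in\Kn$.
\end{satz}

Unless $\Phi_i$ maps every body to the origin, a multiple of it is {\it normalized}, that is, it fixes $B^n$. For normalized $\Phi_i$, the Funk--Hecke theorem gives numbers $c_k=c_k(\Phi_i)$, $k\geq 2$, which we call the {\it multipliers} of $\Phi_i$, such that
\begin{equation}\label{mult}
h(\Phi_iK,\cdot)\sim \V_i(K)-\sum_{k\geq2}\frac{c_k}{\lambda_k}\,\pi_k\sigma_i(K).
\end{equation}
If $f$ is the support function of a convex body, we say that $\Phi_i$ is {\it generated by a body of revolution}.

\vspace{0.3cm}
\noindent{\bf Definition} \emph{A map $\Phi:\Kn\to\Kn$ is weakly monotone if $\Phi L$ contains a translate of $\Phi K$ whenever $K\subseteq L$.}
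\vspace{0.3cm}

Our results also hold for the variant of this notion in \bcite{BOM25,Kiderlen}, see the remark after Lemma \ref{positivity}. All valuations generated by bodies of revolution are weakly monotone, among them the projection body maps $\Pi_i$. Another example is the normalized {\it mean section operator} of degree $i$,
\[h(\M_iK,u)=\int h\big((K\cap F)-s(K\cap F),u\big)\,dF.\]
Here $s$ is the Steiner point, and we integrate over the $(n-i+1)$-flats meeting $K$ with a suitably scaled motion invariant measure. Note that we index these operators by their degree. The even part $\overline{\M}_iK=\frac12(\M_iK+\M_i(-K))$ is given by a Radon transform of the $i$th projection function of $K$ (see \bcite{BOS}).

The problem described in the introduction asks whether
\begin{equation}\label{problem}
\frac{V_{i+1}(\Phi_iK)}{V_{i+1}(K)^i}\geq\frac{V_{i+1}(\Phi_iB^n)}{V_{i+1}(B^n)^i}.
\end{equation}
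For $\Pi_{n-1}$ this is Petty's conjecture, and for $\Pi_i$ it is Lutwak's. For the linear case $i=1$ we refer to \bcite{Lutwak,OMS}. The following is our main result.

\begin{satz}\label{main}
Let $\Phi_i\in\mathbf{MVal}_i$, $2\leq i\leq n-1$, be normalized. Suppose that
\begin{enumerate}
\item[(a)] $\Phi_i$ is weakly monotone and $1\leq j\leq\min\{i,n-i\}+1$, or
\item[(b)] $\Phi_i$ is $\M_i$ or $\overline{\M}_i$, and $1\leq j\leq i+1$.
\end{enumerate}
Then, for every $K\in\Kn$,
\begin{equation}\label{iso}
\V_j(\Phi_iK)^{1/j}\geq\V_{i+1}(K)^{i/(i+1)}.
\end{equation}
If $\dim K\geq i+1$, equality holds if and only if $K$ is an $n$-dimensional ball. In particular, (\ref{problem}) holds for every weakly monotone $\Phi_i$ with $i\leq n/2$.
\end{satz}

For $j=1$, inequality (\ref{iso}) is part of (\ref{chain}), and it becomes stronger as $j$ grows. It also shows that balls minimize $V_j(\Phi_iK)$ among bodies of given volume. For fixed $i$ and large $n$, it fails for $\M_i$ when $j=i+2$ (see Section 7). We do not settle (\ref{problem}) for general valuations of degree $i>n/2$, nor without weak monotonicity.

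The proof has two parts. Write $(x)_y=\Gamma(x+y)/\Gamma(x)$ and, for real $a\in(0,n)$ and $k\geq0$, let
\[\gamma_{a,k}=\frac{(\frac12)_{k/2}\,(\frac{n-a}2)_{k/2}}{(\frac a2)_{k/2}\,(\frac{n-1}2)_{k/2}}.\]
We consider the following quantities with values in $[0,\infty]$:
\[Q_i(K)=\sum_{k\geq2}\frac{\gamma_{i,k}}{\lambda_k}\|\pi_k\sigma_i(K)\|^2,\qquad
N_i(K)=\sum_{k\geq2}\frac{\lambda_k}{\gamma_{i,k}}\|\pi_kh(K,\cdot)\|^2.\]

\begin{satz}\label{quad}
If $1\leq i\leq n-1$ and $K\in\Kn$, then
\begin{align}
\V_i(K)^2-\V_{i+1}(K)^{2i/(i+1)}&\geq Q_i(K),\label{lower}\\
\V_1(K)^2-\V_{i+1}(K)^{2/(i+1)}&\leq N_i(K).\label{upper}
\end{align}
If $i\geq2$ and $\dim K\geq i+1$, equality holds in (\ref{lower}) if and only if $K$ is an $n$-dimensional ball.
\end{satz}

For $i=1$ both statements reduce to a classical identity. In general, (\ref{lower}) is a stability estimate for (\ref{chain}), while (\ref{upper}) is a reverse inequality in the spirit of Hurwitz (see \bcite{Groemer} for both topics). The second part of the proof is an estimate for multipliers.

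\begin{satz}\label{gap}
If $\Phi_i\in\mathbf{MVal}_i$, $1\leq i\leq n-1$, is normalized and weakly monotone, and $a=\min\{i,n/2\}$, then
\[|c_k(\Phi_i)|\leq\gamma_{a,k},\qquad k\geq2.\]
\end{satz}

The bound is attained for all $k$ by $\M_i$ if $i\leq n/2$, and for all even $k$ by $\Pi_i$ if $i\geq n/2$. It sharpens the estimate $|c_k|\leq1/(n-1)$ of \bcite{OMS} for valuations generated by origin-symmetric bodies of revolution.

For these valuations and $2\leq i\leq n-2$, balls are known to be the only fixed points of $\Phi_i^2$ in a $C^2$ neighborhood of $B^n$, by results of Ivaki \bcite{Ivaki}, Ortega-Moreno and Schuster \bcite{OMS}, and Brauner and Ortega-Moreno \bcite{BOM25}. Theorems \ref{quad} and \ref{gap} yield a global version.

\begin{satz}\label{fixed}
Let $2\leq i\leq(n+1)/3$ and let $\Phi_i\in\mathbf{MVal}_i$ be generated by a body of revolution. If $K\in\Kn$ is not a point and $\Phi_i^2K=cK+x$ for some $c>0$ and $x\in\mathbb{R}^n$, then $K$ is an $n$-dimensional ball.
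\end{satz}

\heading{Background material for the proof of Theorem 3}

We refer to \bcite{Schneider} for mixed volumes and to \bcite{Groemer} for spherical harmonics. For $K,L\in\Kn$ and $1\leq i\leq n-1$,
\[\int h(L,\cdot)\,d\sigma_i(K)=\kappa_n^{-1}V(L,K[i],B^n[n-1-i]).\]
This equals $\V_i(K)$ for $L=B^n$ and $\V_{i+1}(K)$ for $L=K$. The general Minkowski inequality states that
\begin{equation}\label{mink}
\int h(L,\cdot)\,d\sigma_i(K)\geq\V_{i+1}(K)^{i/(i+1)}\V_{i+1}(L)^{1/(i+1)}.
\end{equation}
If both bodies have dimension at least $i+1$, equality holds only if they are homothetic (see \textbf{\cite[\textnormal{Section 7.6}]{Schneider}}). Since $j\mapsto\V_j(K)$ is log-concave, we also have
\begin{equation}\label{logconc}
\V_i(K)^i\geq\V_1(K)\V_{i+1}(K)^{i-1}.
\end{equation}

The Poisson integrals of a continuous function $h$ converge to it uniformly. Hence, for every finite measure $\mu$ on $S^{n-1}$,
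\begin{equation}\label{abel}
\int h\,d\mu=\lim_{\rho\uparrow1}\sum_{k\geq0}\rho^k(\pi_kh,\pi_k\mu).
\end{equation}
We may put $\rho=1$ if the resulting series converges absolutely. This is automatic if all terms with $k\geq2$ have the same sign. We recall that $\pi_0h(K,\cdot)=\V_1(K)$, $\pi_1\sigma_i(K)=0$ and
\begin{equation}\label{first}
\pi_k\sigma_1(K)=-\lambda_k\pi_kh(K,\cdot).
\end{equation}

Goodey and Weil \bcite{GW14} showed that $\M_i$ is generated by a multiple of Berg's function $g_{n-i+1}$. For $k\neq1$, the $k$th Funk--Hecke coefficient of this function on $S^{n-1}$ is computed in \textbf{\cite[\textnormal{Section 4}]{BPSW}}. Up to a factor independent of $k$, it is
$\Gamma(\frac{k-1}2)\Gamma(\frac{k+n-i}2)\big/\big(\Gamma(\frac{k+i}2)\Gamma(\frac{k+n+1}2)\big)$.
In our notation these results read as follows.

\begin{theorem}\label{gw} {\bf (\cite{BPSW,GW14})}
For $1\leq i\leq n-1$, we have $\M_i\in\mathbf{MVal}_i$ and $c_k(\M_i)=\gamma_{i,k}$ for all $k\geq2$.
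\end{theorem}

\begin{lem}\label{gamma}
Let $k\geq2$. Then $a\gamma_{a,k}$ is decreasing in $a$, and $\gamma_{a,k}\gamma_{n-a,k}=\gamma_{n/2,k}^2$. If $a\leq n/2$, then $\gamma_{n/2,k}\leq\frac a{n-a}\gamma_{a,k}$.
\end{lem}

\noindent{\it Proof.} The identity is immediate. The other claims follow from $(x)_{k/2}=x\,(x+1)_{k/2-1}$, because $(x)_y$ is non-decreasing in $x>0$ for $y\geq0$, by the log-convexity of $\Gamma$. \done

Finally, we note the elementary inequality
\begin{equation}\label{lorentz}
xy-x'y'\geq\sqrt{(x^2-x'^2)(y^2-y'^2)},\qquad 0\leq x'\leq x,\quad 0\leq y'\leq y.
\end{equation}

\heading{Proof of Theorem 3}

Fix $i$. For $0<\theta\leq1$, consider the Minkowski valuation
\[\Psi_\theta K=\theta\,\M_iK+(1-\theta)\V_i(K)B^n,\]
whose multipliers are $\theta\gamma_{i,k}$, and the continuous bivaluation
\[\phi_\theta(K,L)=\int h(\Psi_\theta K,\cdot)\,d\sigma_i(L)\geq0.\]
By (\ref{mult}) and (\ref{abel}),
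\begin{equation}\label{diag}
\phi_\theta(K,K)=\V_i(K)^2-\theta Q_i(K).
\end{equation}
The case $\theta=1$ shows that $Q_i(K)\leq\V_i(K)^2$. Thus the series for $\phi_\theta(K,L)$ converges absolutely, and the Cauchy--Schwarz inequality and (\ref{lorentz}) give
\begin{equation}\label{rcs}
\phi_\theta(K,L)\geq\sqrt{\phi_\theta(K,K)\phi_\theta(L,L)}.
\end{equation}

\begin{lem}\label{dual}
If (\ref{lower}) holds in degree $i$ for all bodies, then so does (\ref{upper}).
\end{lem}

\noindent{\it Proof.} Since $N_i(K+\varepsilon B^n)=N_i(K)$, we may assume that $K$ has interior points. We may also assume that $N_i(K)<\V_1(K)^2$. Omitting the argument $K$, we obtain from (\ref{abel}), (\ref{lorentz}) and (\ref{lower}) that
\[\V_{i+1}=\int h\,d\sigma_i\geq\V_1\V_i-\sqrt{N_iQ_i}\geq\sqrt{\V_1^2-N_i}\;\V_{i+1}^{\,i/(i+1)}.\]
This is (\ref{upper}). \done

The next lemma is the step which raises the degree.

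\begin{lem}\label{value}
Let $i\geq2$ and assume (\ref{upper}) in degree $i-1$. If $\dim K\geq i+1$ and $\Psi_\theta K$ is homothetic to $K$, then
\[\phi_\theta(K,K)\geq\V_{i+1}(K)^{2i/(i+1)},\]
with equality only if $K$ is an $n$-dimensional ball.
\end{lem}

\noindent{\it Proof.} We may assume that $\V_1(K)=1$ and $\pi_1h(K,\cdot)=0$, and we again omit the argument $K$. By (\ref{mult}), $\Psi_\theta K=\V_i\,K$ and
\[\pi_k\sigma_i=-\frac{\lambda_k\V_i}{\theta\gamma_{i,k}}\,\pi_kh,\qquad k\geq2.\]
With $x=N_i/\theta$, formula (\ref{abel}) therefore gives $\V_{i+1}=\V_i(1-x)$. In particular, $0\leq x<1$. Since $\phi_\theta(K,K)=\V_i\V_{i+1}$, we have
\begin{equation}\label{critical}
\frac{\phi_\theta(K,K)^{i+1}}{\V_{i+1}^{\,2i}}=\frac{\V_i^2}{(1-x)^{i-1}}.
\end{equation}
By Lemma \ref{gamma}, $N_{i-1}\leq\frac{i-1}iN_i\leq\frac{i-1}ix$. Hence (\ref{upper}) in degree $i-1$ and Bernoulli's inequality yield
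\[\V_i^{\,2/i}\geq1-\frac{i-1}i\,x\geq(1-x)^{(i-1)/i}.\]
So the quotient (\ref{critical}) is at least one. Equality forces $x=0$, which means that $h(K,\cdot)$ is constant. \done

\noindent{\it Proof of Theorem \ref{quad}.} We use induction on $i$. Since $\gamma_{1,k}=1$, it follows from (\ref{abel}) and (\ref{first}) that $Q_1=N_1=\V_1^2-\V_2$. Let now $i\geq2$ and assume (\ref{upper}) in degree $i-1$.

Fix $\theta<1$ and minimize $\phi_\theta(K,K)$ subject to $\V_{i+1}(K)=1$. By (\ref{diag}), $\phi_\theta(K,K)\geq(1-\theta)\V_i(K)^2$. Thus $\V_i$ is bounded along a minimizing sequence, and by (\ref{logconc}) so is $\V_1$. After translations, Blaschke's selection theorem provides a minimizer $K$. Let $c$ be the minimum.

We apply the class reduction technique of Schneider \bcite{Schneider87} and Lutwak \bcite{Lutwak}. The body $L=\Psi_\theta K$ has interior points. By (\ref{rcs}) and the definition of $c$,
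\[\V_{i+1}(L)=\phi_\theta(K,L)\geq c\,\V_{i+1}(L)^{i/(i+1)}.\]
Consequently,
\[\V_{i+1}(L)^{1/(i+1)}\geq c=\int h(L,\cdot)\,d\sigma_i(K).\]
Hence equality holds in (\ref{mink}), and $L$ is homothetic to $K$. Lemma \ref{value} shows that $c\geq1$. By homogeneity and (\ref{diag}),
\[\V_i^2-\theta Q_i\geq\V_{i+1}^{\,2i/(i+1)}\]
for all bodies of dimension at least $i+1$. For the other bodies this holds because $\phi_\theta\geq0$. Letting $\theta\to1$ proves (\ref{lower}), and Lemma \ref{dual} gives (\ref{upper}).

Finally, suppose that $\V_{i+1}(K)=1$ and that equality holds in (\ref{lower}). The body $L=\M_iK$ satisfies $\V_1(L)=\V_i(K)$ and $N_i(L)=Q_i(K)$. So (\ref{upper}) gives $\V_{i+1}(L)\geq1$, whereas $\int h(L,\cdot)\,d\sigma_i(K)=\phi_1(K,K)=1$. Again equality holds in (\ref{mink}), and $K$ is a ball by Lemma \ref{value} with $\theta=1$. \done

If $\dim K=i$, then $\M_iK$ is parallel to the affine hull of $K$, and thus $\phi_1(K,K)=0$. Equality then holds in (\ref{lower}) with $Q_i(K)>0$, so $Q_i$ cannot be replaced by a larger multiple of itself.

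\heading{Background material for the proof of Theorem 4}

Put $\nu=(n-2)/2$ and $\gamma_k=\gamma_{n/2,k}=(\frac12)_{k/2}/(\frac{n-1}2)_{k/2}$. Let $C_k^\nu$ be the Gegenbauer polynomials, which are orthogonal for the weight $(1-t^2)^{\nu-1/2}$ on $[-1,1]$, and let $P_k=C_k^\nu/C_k^\nu(1)$. This weight has total mass $\pi\gamma_1$. We need the standard identities (see \textbf{\cite[\textnormal{Section 4.7}]{Szego}})
\begin{equation}\label{gegen}
(k+\nu)C_k^\nu=\nu(C_k^{\nu+1}-C_{k-2}^{\nu+1}),\qquad t(C_k^\nu)'-kC_k^\nu=2\nu C_{k-2}^{\nu+1},
\end{equation}
where polynomials of negative index are zero, and the values
\begin{equation}\label{zero}
|P_k(0)|=\gamma_k\ \ (k\mbox{ even}),\qquad P_k'(0)^2=k(k+n-2)\gamma_{k-1}\gamma_{k+1}\ \ (k\mbox{ odd}).
\end{equation}
For a polynomial $f=\sum_ka_k\frac{k+\nu}\nu C_k^\nu$, we have
\[a_k=\frac1{\pi\gamma_1}\int_{-1}^1f(t)P_k(t)(1-t^2)^{\nu-1/2}\,dt,\]
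and the kernel $f(u\cdot v)$ acts on harmonics of degree $k$ as multiplication by $a_k$. In accordance with (\ref{mult}), we put $c_k(f)=-\lambda_ka_k$. Thus $c_0(f)=a_0$ and $c_1(f)=0$.

For real $a\in[1,n-1]$, define
\[D_af=(1-t^2)f''+(n-a)(f-tf').\]
If $a$ is an integer, this is the operator $\Delta+n-a$ on zonal functions on $S^{n-a}$. In particular, $D_1P_k=-(n-1)\lambda_kP_k$. Differentiation shows that
\begin{equation}\label{flux}
\big((1-t^2)^{(n-a)/2}(f-tf')\big)'=-t(1-t^2)^{(n-a)/2-1}D_af.
\end{equation}
For a real sequence $\xi=(\xi_l)_{l\geq0}$ with finite support, let
\[g_{a,\xi}=\sum_{l\geq0}\beta_{a,l}(\xi_l-\xi_{l+2})C_l^{\nu+1},\qquad\beta_{a,l}=\frac{l+n-a}{l+n-1}\,\gamma_{a,l}.\]
By changing $\xi_1$ we can add any multiple of $t$ to $g_{a,\xi}$.

\begin{lem}\label{transfer}
\begin{enumerate}
\item[(a)] If $\xi_k=c_k(f)/\gamma_{a,k}$ for all $k$, then $D_af=(n-1)g_{a,\xi}$.
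\item[(b)] If $a\leq n/2$ and $g_{a,\xi}\geq0$ on $[-1,1]$, then $g_{n/2,\xi}\geq0$ on $[-1,1]$.
\end{enumerate}
\end{lem}

\noindent{\it Proof.} From $D_af=D_1f-(a-1)(f-tf')$ and (\ref{gegen}) we obtain
\[\frac{k+\nu}\nu D_aC_k^\nu=-(k-1)(k+n-a)C_k^{\nu+1}+(k+n-1)(k+a-2)C_{k-2}^{\nu+1}.\]
This gives (a), since $\beta_{a,l}=\frac{l+a}{l+1}\gamma_{a,l+2}$.

For (b) we use Riesz potentials. Let $0<a<b<N$ and let $Y$ be a spherical harmonic of degree $l$ on $S^{N-1}$. Bochner's formula for the Fourier transform of homogeneous functions (see \textbf{\cite[\textnormal{Chapter IV}]{SteinWeiss}}) gives, for $u\in S^{N-1}$,
\[\int_{\mathbb{R}^N}\frac{Y(x/|x|)}{|u-x|^{N+a-b}|x|^b}\,dx=C\,\frac{\Gamma(\frac{l+a}2)\Gamma(\frac{l+N-b}2)}{\Gamma(\frac{l+b}2)\Gamma(\frac{l+N-a}2)}\,Y(u),\]
with $C>0$ independent of $l$. For $N=n+2$ and $b=n/2$, the factor on the right is a fixed positive multiple of $\beta_{n/2,l}/\beta_{a,l}$, and the zonal harmonics are the $C_l^{\nu+1}$. Thus an integral operator with positive kernel maps $g_{a,\xi}$ to $g_{n/2,\xi}$. \done

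\heading{Proof of Theorem 4}

We first turn weak monotonicity into a differential inequality. As in \bcite{PS}, zonoids allow us to lower the degree. Related conditions appear in \bcite{BOM25,CHS,Kiderlen}.

\begin{lem}\label{positivity}
Let $f$ be a polynomial and $F_K(u)=\int f(u\cdot v)\,dS_i(K,v)$. Suppose that $F_L-F_K$ is bounded below by a linear function whenever $K\subseteq L$. Then for every real $a\in[1,i]$ there is an $\ell\in\mathbb{R}$ such that $D_af+\ell t\geq0$ on $[-1,1]$.
\end{lem}

\noindent{\it Proof.} Since $D_a$ is affine in $a$, it suffices to treat integers $a$. Let $E$ be a subspace of dimension $n-a+1$, let $\mu\geq0$ be a measure on $S^{n-1}\cap E$ with centroid at the origin, and put $\zeta(v)=\int f(u\cdot v)\,d\mu(u)$. By assumption, $K\mapsto\int\zeta\,dS_i(K,\cdot)$ is monotone. Replace $K$ by $K+R(Z_1+\cdots+Z_{i-1})$ with segments $Z_l$, divide by $R^{i-1}$ and let $R\to\infty$. It follows that
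\[K\mapsto\int\zeta\,dS(K,Z_1,\ldots,Z_{i-1},B^n[n-1-i],\cdot)\]
is monotone. By linearity and continuity, this remains true for zonoids $Z_l$. We choose $i-a$ unit balls and $a-1$ segments spanning $E^\perp$. For $K\subseteq E$, the mixed area measure is then a positive multiple of the first area measure of $K$ within $E$, that is, of $(\Delta+n-a)h(K,\cdot)$. Hence, with $g=D_af$, the functional
\[K\mapsto\int_{S^{n-1}\cap E}h(K,v)\int g(u\cdot v)\,d\mu(u)\,dv\]
is monotone on bodies in $E$. Comparing the support functions $1$ and $1+\varepsilon\varphi$, with $\varphi\geq0$ smooth, we find that
\begin{equation}\label{weakpos}
\int g(u\cdot v)\,d\mu(u)\geq0,\qquad v\in S^{n-1}\cap E.
\end{equation}
For $t_2<0<t_1$, let $\mu$ distribute the masses $1/|t_l|$ uniformly over the parallels $u\cdot v=t_l$. Then (\ref{weakpos}) becomes $g(t_1)/t_1\geq g(t_2)/t_2$. So we may take $\ell=-\inf_{t>0}g(t)/t$. \done

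In \bcite{BOM25,Kiderlen}, weak monotonicity means that $\Phi K\subseteq\Phi L$ whenever $K\subseteq L$ have the same Steiner point. In that case, run the proof with a point mass $\mu$ and with $\varphi$ orthogonal to the linear functions. This gives (\ref{weakpos}) for the measures $\varphi(u)\,du$, and the conclusion follows by approximation.

Next we construct functions which recover $\xi$ from $g_\xi:=g_{n/2,\xi}$. The operator $D:=D_{n/2}$ is symmetric for
\[[x,g]=\frac1{\pi\gamma_1}\int_{-1}^1x(t)g(t)(1-t^2)^{(\nu-1)/2}\,dt.\]
Define
\[x_0(t)=(1-t^2)^{\nu/2}+\nu t\int_0^t(1-\tau^2)^{\nu/2-1}\,d\tau,\qquad x_1(t)=x_0(1)\,t.\]
The function $x_0$, which also plays a role in \bcite{BOS}, is even and convex, so $x_0\geq1$. By orthogonality, there are constants $d_l$ such that $[d_l(1-t^2)^{\nu/2+1}C_l^{\nu+1},g_\xi]=\xi_l-\xi_{l+2}$ for all $\xi$. We put
\[x_{l+2}=x_l-d_l(1-t^2)^{\nu/2+1}C_l^{\nu+1},\qquad l\geq0.\]
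Each $x_k$ lies in $C^1[-1,1]$, has the parity of $k$, and satisfies $x_k(1)=x_0(1)$.

\begin{lem}\label{dualbasis}
For all $k$ and $\xi$, we have $[x_k,g_\xi]=\xi_k$. Moreover, with $p=P_k/\gamma_k$,
\begin{equation}\label{ode}
x_k-tx_k'=(1-t^2)^{\nu/2}(p-tp').
\end{equation}
\end{lem}

\noindent{\it Proof.} The first claim has to be checked only for $k=0,1$. If $\xi_1=0$, then $(n-1)g_\xi=Df$ for a polynomial $f$ as in Lemma \ref{transfer}(a), and the claim follows from $Dx_0=(n-1)(1-t^2)^{\nu/2}$ and $Dx_1=0$. If $\xi_1=1$ and all other entries vanish, then $g_\xi=(\nu+2)\gamma_1t$. Thus $[x_0,g_\xi]=0$ and, by evaluating two beta integrals,
\[[x_1,g_\xi]=\frac\nu\pi\int_0^1(1-t^2)^{\nu/2-1}\,dt\int_{-1}^1(1-t^2)^{(\nu-1)/2}\,dt=1.\]
Now $Dx_k$ is $(1-t^2)^{\nu/2}$ times a polynomial, and $[Dx_k,f]=[x_k,Df]=(n-1)c_k(f)/\gamma_k$ for all polynomials $f$. Hence $Dx_k=(1-t^2)^{\nu/2}D_1p$. Integrating (\ref{flux}) from $t$ to $1$, once with $a=n/2$ and once with $a=1$, gives (\ref{ode}). \done

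We are going to show that $|x_k|\leq x_0$. For $0\leq t<1$ we use the variable $s\geq0$ given by $1-t^2=e^{-2s}$, and denote derivatives in $s$ by dots. Then $\dot t=Tt$, where $T=(e^{2s}-1)^{-1}$. We need an auxiliary function, which plays the part that Lommel functions have in the integration of Bessel functions.

\begin{lem}\label{lommel}
Let $k\geq2$, $m=n-1$ and $\omega=(k-1)(k+n-1)$. There is a smooth, positive, decreasing and log-convex function $y$ of $s\in[0,\infty)$ such that
\begin{enumerate}
\item[(i)] $(e^{2s}-1)(\ddot y+m\dot y)-\dot y+\omega y=e^{-\nu s}$;
\item[(ii)] $\omega y-\dot y\to\gamma_kx_0(1)$ as $s\to\infty$;
\item[(iii)] $x_0$ and $H:=x_0+\dot y+my$ are concave in $s$, and $H\geq1$.
\end{enumerate}
\end{lem}

\noindent{\it Proof.} Let $G$ solve $(1+z^2)G''=\nu(\nu+1)G$ with $G(0)=0$ and $G'(0)=1$. Then $G,G'>0$ for $z>0$, and $\chi=zG'/G$ satisfies
\[z\chi'=\nu(\nu+1)\frac{z^2}{1+z^2}-\chi(\chi-1),\qquad\chi=1+\frac{\nu(\nu+1)}3z^2+O(z^4).\]
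At a first positive zero of $\chi'$ we would have $\chi''>0$, which is impossible. So $\chi'>0$, and the equation gives $\chi<\nu+1$. Therefore $\log G$ is convex in $\log z$, and $G/z^{\nu+1}$ and $G''/z^{\nu+1}$ are decreasing. Moreover, $G''/z^{\nu-1}$ has a finite limit $C$ at infinity.

Regard $k$ as a real parameter, write $z=e^s\sinh\tau$, and put
\[y_k=e^{-(\nu+1)s}\!\int_0^\infty\! e^{-(k+\nu)\tau}G(z)\,d\tau,\qquad w_k=e^{-(\nu+1)s}\!\int_0^\infty\! e^{-(k+\nu)\tau}G''(z)\,d\tau.\]
The integrals converge for $k>1$ and $k>-1$, respectively. As an integral of positive, decreasing, log-convex functions of $s$, the function $y=y_k$ has the same properties. Differentiation in $s$ acts on $G$ as $z\partial_z-\nu-1$. Since $m=2\nu+1$, this gives
\begin{equation}\label{yw}
\dot y+my>0,\qquad\ddot y+m\dot y=-w_k.
\end{equation}
Next, $\partial_\tau^2G(z)=(e^{2s}-1)G''+\nu(\nu+1)G+zG'$ and $\omega=(k+\nu)^2-(\nu+1)^2$. Two integrations by parts in $\tau$ thus yield
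\begin{equation}\label{X}
\omega y-\dot y=X_k:=e^{-\nu s}+(e^{2s}-1)w_k.
\end{equation}
Together with (\ref{yw}), this proves (i).

From (\ref{yw}) and (\ref{X}) we also get, for $k>1$,
\begin{equation}\label{cont}
\dot X_k=k(k+n-2)\dot y_k+w_k.
\end{equation}
The integrand of $\dot y_k$ involves $(\nu+1)G-zG'=z^{-\nu}\int_0^z\rho^{\nu-1}G''(\rho)\,d\rho$, which is $O(z^{\nu-1/2})$ at infinity, and that of $\dot w_k$ involves $zG'''=O(G'')$. So all terms of (\ref{cont}) are analytic in $k>-1/2$, and (\ref{cont}) holds for $k=0$. This means that $\dot X_0=w_0=T(X_0-e^{-\nu s})$. By (\ref{ode}), $x_0$ solves the same equation, so $X_0-x_0$ is a multiple of $t=(1-e^{-2s})^{1/2}$. Both functions are differentiable in $s$ at $0$, while $t$ is not. Hence
\[X_0=x_0,\qquad\dot x_0=w_0,\qquad\dot H=w_0-w_k.\]
Both $w_0$ and $w_0-w_k$ are integrals of the decreasing functions $e^{-(\nu+1)s}G''(e^s\sinh\tau)$ against positive weights. With (\ref{yw}) and $x_0\geq1$, this proves (iii).

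Finally, for $s\geq0$, the function $e^{(1-\nu)s}G''(e^s\sinh\tau)$ is bounded by a fixed multiple of $1+\sinh^{\nu-1}\tau$. By dominated convergence, for all $k\geq0$,
\[\lim_{s\to\infty}X_k=C\int_0^\infty e^{-(k+\nu)\tau}\sinh^{\nu-1}\tau\,d\tau=\frac{C\,\Gamma(\nu)}{2^\nu}\,\frac{\Gamma(\frac{k+1}2)}{\Gamma(\frac{k+n-1}2)}.\]
Comparison with $k=0$ gives (ii). \done

The next proof is a variant of the Sonine--Polya method (see \textbf{\cite[\textnormal{Section 7.31}]{Szego}}).

\begin{prop}\label{sonine}
For every $k\geq2$, we have $|x_k|\leq x_0$ on $[-1,1]$.
\end{prop}

\noindent{\it Proof.} By parity and continuity, it suffices to consider $0<t<1$. Let $p=P_k/\gamma_k$ and $q=p-tp'$. By (\ref{flux}) and (\ref{ode}),
\[\dot p=T(p-q),\qquad\dot q=\omega p+mq,\qquad\dot x_k=T(x_k-e^{-\nu s}q).\]
We claim that
\begin{equation}\label{closed}
x_k=\omega yp-\dot yq.
\end{equation}
By Lemma \ref{lommel}(i), the right side solves the same first order equation as $x_k$, so the two sides differ by a multiple of $t$. As $s\to\infty$, we have $p\to1/\gamma_k$ and $\dot y\to0$, since $y$ is positive, decreasing and convex. By Lemma \ref{lommel}(ii), both sides tend to $x_0(1)$, and (\ref{closed}) follows.

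Put $r=x_k/x_0$, $\delta=r-q$ and $\alpha=Te^{-\nu s}/x_0=T-\dot x_0/x_0$. Using (\ref{closed}) to eliminate $p$, we find
\[\dot r=\alpha\delta,\qquad\dot\delta=\Big(\alpha+\frac{\dot y}y+m\Big)\delta-\frac Hy\,r.\]
Let $\Theta=\alpha y/H>0$ and $\mathcal{E}=r^2+\Theta\delta^2$. Since $\dot T/T=-2-2T$, we obtain
\[\dot{\mathcal{E}}=\Theta\delta^2\Big(3\nu+3\,\frac{\dot y}y-3\,\frac{\dot x_0}{x_0}-\frac{\dot H}H\Big).\]
By Lemma \ref{lommel}, the expression in parentheses is non-decreasing. So $\dot{\mathcal{E}}$ can change sign only from negative to positive, and $\mathcal{E}$ is bounded by the larger of its limits at $0$ and $\infty$. It remains to show that both limits are at most one.

As $s\to\infty$, we have $r\to1$ and $\Theta\to0$, while $\delta$ stays bounded. Thus $\mathcal{E}\to1$.

At $s=0$, Lemma \ref{lommel}(i) gives $\omega y(0)=1+\dot y(0)$. Hence $H(0)=k(k+n-2)y(0)$ and $t^2\Theta\to1/(k(k+n-2))$. If $k$ is even, then $r$ and $q$ are even functions of $t$ with the common value $p(0)=\pm1$ at zero. So $\delta=O(t^2)$ and $\mathcal{E}\to1$.

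If $k$ is odd, then $r\to0$, $q=O(t^3)$ and, by (\ref{closed}), $\delta/t\to\omega y(0)p'(0)$. By (\ref{zero}),
\[\mathcal{E}(0+)=(1+\dot y(0))^2\rho_k,\qquad\rho_k=\gamma_{k-1}\gamma_{k+1}/\gamma_k^2.\]
Differentiating (i) at $s=0$ gives $(\omega+2m)\dot y(0)=-\nu-\ddot y(0)\leq-\nu$. Therefore
\[0<1+\dot y(0)\leq1-\eta,\qquad\eta=\frac{\nu}{k(k+n-2)+n-1}.\]
The second derivative of $\log\gamma_k$ in $k$ is $\sum_{l\geq0}\big((k+1+2l)^{-2}-(k+n-1+2l)^{-2}\big)$, which is decreasing. Hence $\rho_k\leq\rho_{k-1}$, and
\[\rho_k^2\leq\rho_{k-1}\rho_k=1+\frac{2\nu}{(k-1)(k+n-2)}\leq1+4\eta.\]
The last step is equivalent to $(k-2)(k+n-2)\geq n-1$, which holds for $k\geq3$. We conclude that $\mathcal{E}(0+)^2\leq(1-\eta)^4(1+4\eta)\leq1$. \done

For even $k$, the one-sided estimate $x_k\leq x_0$ is a case of Gasper's theorem \bcite{Gasper} on positive sums of Jacobi polynomials. We need both signs.

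\vspace{0.3cm}
\noindent{\it Proof of Theorem \ref{gap}.} Convolve $h(\Phi_iK,\cdot)$ with the probability kernel proportional to $(1+u\cdot v)^N$. This operation preserves order and maps linear functions to linear functions. The result is therefore of the form considered in Lemma \ref{positivity}, with a polynomial $f_N$. We scale $f_N$ so that $c_0(f_N)=1$. Then $c_k(f_N)\to c_k(\Phi_i)$ as $N\to\infty$.

Let $a=\min\{i,n/2\}$ and $\xi_k=c_k(f_N)/\gamma_{a,k}$ for $k\neq1$. By Lemmas \ref{positivity} and \ref{transfer}(a), we can choose $\xi_1$ such that $g_{a,\xi}\geq0$. Then $g_\xi\geq0$ by Lemma \ref{transfer}(b). For $k\geq2$, Lemma \ref{dualbasis} and Proposition \ref{sonine} now give
\[|\xi_k|=|[x_k,g_\xi]|\leq[x_0,g_\xi]=\xi_0=1.\]
Letting $N\to\infty$ completes the proof. \done

\heading{Isoperimetric inequalities and fixed points}

Theorem \ref{main} follows from a criterion which does not require monotonicity.

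\begin{theorem}\label{criterion}
Let $\Phi_i\in\mathbf{MVal}_i$, $2\leq i\leq n-1$, be normalized, and let $1\leq l\leq n-1$. If $c_k(\Phi_i)^2\leq\gamma_{i,k}\gamma_{l,k}$ for all $k\geq2$, then (\ref{iso}) and its equality condition hold for $1\leq j\leq l+1$.
\end{theorem}

\noindent{\it Proof.} By (\ref{mult}), $\V_1(\Phi_iK)=\V_i(K)$ and $N_l(\Phi_iK)\leq Q_i(K)$. We apply (\ref{chain}) and (\ref{upper}) to $\Phi_iK$, and then (\ref{lower}) to $K$:
\[\V_j(\Phi_iK)^{2/j}\geq\V_{l+1}(\Phi_iK)^{2/(l+1)}\geq\V_i(K)^2-Q_i(K)\geq\V_{i+1}(K)^{2i/(i+1)}.\]
Balls give equality. Conversely, equality in (\ref{iso}) implies equality in (\ref{lower}). \done

\noindent{\it Proof of Theorem \ref{main}.} In case (a), take $l=\min\{i,n-i\}$. By Lemma \ref{gamma}, $\gamma_{i,k}\gamma_{l,k}=\gamma_{a,k}^2$ with $a=\min\{i,n/2\}$, so Theorem \ref{gap} verifies the hypothesis of Theorem \ref{criterion}. In case (b), each multiplier is $\gamma_{i,k}$ or zero by Theorem \ref{gw}, and we take $l=i$. \done

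To see that the range of $j$ cannot be enlarged in general, let $h(K,\cdot)=1+\varepsilon Y$, where $Y$ is a harmonic of degree two and norm one. Then $\V_j(K)=1-\binom j2\lambda_2\varepsilon^2+O(\varepsilon^3)$, and $h(\M_iK,\cdot)/\V_i(K)=1+\varepsilon i\gamma_{i,2}Y+O(\varepsilon^2)$ in $C^2$, with an error term of mean zero. At order $\varepsilon^2$, inequality (\ref{iso}) for $\M_i$ thus requires $(j-1)\,i\,\gamma_{i,2}^2\leq1$. Since $\gamma_{i,2}=\frac{n-i}{i(n-1)}$, this fails for $j=i+2$ when $n$ is large.

\vspace{0.3cm}
\noindent{\it Proof of Theorem \ref{fixed}.} We may assume that $\Phi_i$ is normalized. The same body of revolution generates a Minkowski valuation of degree $n-1$ with the same multipliers. It is monotone, because its support function is a mixed volume. By Theorem \ref{gap}, Lemma \ref{gamma} and $n\geq3i-1$,
\begin{equation}\label{small}
|c_k|\leq\gamma_{n/2,k}\leq\frac i{n-i}\,\gamma_{i,k}\leq\frac{i+1}{2i}\,\gamma_{i,k}.
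\end{equation}
Since $\Phi_i^2K$ is not a point, $\V_i(K)$ and $\V_i(\Phi_iK)$ are positive. Normalize $K$ so that $\V_1(K)=1$ and $\pi_1h(K,\cdot)=0$, and put $L=\Phi_iK/\V_i(K)$. Then $\V_1(L)=1$ and $K=\Phi_iL/\V_i(L)$. By (\ref{mult}) and (\ref{abel}),
\[\frac{\V_{i+1}(K)}{\V_i(K)}=1-\sum_{k\geq2}\frac{c_k}{\lambda_k}\,\frac{(\pi_k\sigma_i(K),\pi_k\sigma_i(L))}{\V_i(K)\V_i(L)}=\frac{\V_{i+1}(L)}{\V_i(L)}.\]
Call this number $r$. By (\ref{chain}), we have $0\leq r\leq1$ and $\V_i(K),\V_i(L)\leq1$. Hence (\ref{lower}) gives $Q_i/\V_i^2\leq1-r^{2i/(i+1)}$ for both $K$ and $L$. By (\ref{small}) and the Cauchy--Schwarz inequality,
\[1-r\leq\frac{i+1}{2i}\big(1-r^{2i/(i+1)}\big).\]
As $2i/(i+1)>1$, this contradicts Bernoulli's inequality unless $r=1$. Therefore $Q_i(L)=0$, and $K=\Phi_iL/\V_i(L)$ is the unit ball by (\ref{mult}). \done

\end{document}
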